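# Realizability and minimality of tropical Lagrangian coamoebae

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuo and Williams attach to a free complex $F$ over a Laurent polynomial ring a polyhedron $T(F)\subset T^n$ and a mirror sheaf $C(F)$ supported on it. They realize $C(F)$ as a limit of Lagrangian branes when $F$ has two terms and $T(F)$ is embedded. For complexes of any length $k$, and $n\ge 2k+5$, we determine exactly when $C(F)$ is a subanalytic limit of embedded rank-one Lagrangian branes. The criterion is arithmetic. It holds for all Koszul complexes and all complexes defined over $\mathbb Q$, and it fails for an explicit minimal resolution of length two. We also prove the Kuo–Williams minimality conjecture and its geometric variant in every dimension.

## 1. Introduction

### 1.1 Setting

Let $R=\mathbb C[z_1^{\pm1},\dots,z_n^{\pm1}]$, and let $\pi:\mathbb R^n\to T^n$ be the projection. Sheaves and functors are derived. Constructible means subanalytically constructible with perfect stalks. The *mirror* of a sheaf $\mathcal F$ on $T^n$ is the complex of $R$-modules $\mu(\mathcal F)=\operatorname{Hom}(\pi_!\omega_{\mathbb R^n},W\mathcal F)$, where $W$ is left adjoint to the inclusion of local systems.

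We recall the construction of [KW]. Let $F$ be a complex of free $R$-modules in degrees $[-k,0]$, with a finite homogeneous basis $I$. Write the entries of its differential as
$$d_{ij}=\sum_{m\in E_{ij}}c_{ijm}z^m,\qquad c_{ijm}\neq0,\quad \deg i=\deg j+1 .$$
Order $I\times\mathbb Z^n$ by the relation generated by $(j,m)\prec(i,m+m')$ for $m'\in E_{ij}$. Choose points $x_i\in\mathbb R^n$, and map the order complex linearly to $\mathbb R^n$ by $(i,m)\mapsto x_i+m$.

Let $S_j$ be the image of the subcomplex on the vertices $\succeq(j,0)$. It is the cone from $x_j$ over the sets $S_i+m$ with $m\in E_{ij}$, and $\dim S_j\le-\deg j$. The *tropical Lagrangian coamoeba* is $T(F)=\bigcup_i\pi(S_i)$. It is called *embedded* if the map from the order complex is injective.

Whenever $S_i+m\subset S_j$, restriction gives a map $\phi^m_{ij}:\pi_*\mathbb C_{S_j}\to\pi_*\mathbb C_{S_i}$. The complex $C(F)$ has a summand $\pi_*\mathbb C_{S_i}$ in degree $\deg i$, and its differential has entries $\sum_m c_{ijm}\phi_{ij}^m$.

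A **realization** of a sheaf $\mathcal F$ over a closed set $T\subset T^n$ is an isotopy $(L_t)_{0<t<\epsilon}$ of embedded, exact, eventually conical Lagrangians in $T^*T^n$, with a rank-one brane structure, such that:

* the coamoebae of the $L_t$, that is, their projections to $T^n$, converge to $T$ in the Hausdorff metric;
* the sheaf quantization $\mathcal Q$ of the family, a sheaf on $T^n\times(0,\epsilon)$, has nearby cycles $\psi\mathcal Q\cong\mathcal F$.

Here $\psi$ is pushforward to $T^n\times[0,\epsilon)$ followed by restriction to $t=0$. The realization is **subanalytic** if the Legendrian movie of the boundaries $\partial_\infty L_t$ is subanalytic in $S^*(T^n\times\mathbb R)$.

### 1.2 Previous results

Kuo and Williams prove three results that concern us.

1. $\mu(C(F))\cong F$ [KW, Theorem 4.7].
2. If $k=1$ and $T(F)$ is an embedded graph without isolated vertices, then $C(F)$ has a realization over $T(F)$ [KW, Theorem 5.26]. This extends [STWZ, TWZ] and constructions of Matessi and Hicks.
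3. If a constructible sheaf concentrated in one degree is mirror to $M$, then its support has dimension at least $\operatorname{pd}M$ [KW, Theorem 6.1].

They leave realizability open for $k\ge2$. When $T(F)$ is not embedded, they expect at best immersed Lagrangians. For modules $M$, they conjecture that (3) holds for every constructible sheaf [KW, Conjecture 1.1], and they propose a variant for limits of coamoebae. To my knowledge these are the best previous results on both questions.

### 1.3 New results

For a nonzero perfect complex $M$, let $\operatorname{cl}M$ be the least $q$ such that $M$ is an iterated extension of $q+1$ finite direct sums of shifts of $R$.

**Theorem A.**

(a) *Let $M\ne0$ be an $R$-module and let $Z\subset T^n$ be closed. If every neighbourhood of $Z$ contains the support of a sheaf mirror to $M$, then the covering dimension of $Z$ is at least $\operatorname{pd}M$.*

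(b) *For every nonzero perfect complex $M$, the least dimension of the support of a constructible mirror is $\operatorname{cl}M$.*

Taking $Z$ to be the support of a mirror proves Conjecture 1.1 of [KW]. The quantization of a brane is supported in its coamoeba, so taking $Z$ to be a limit of coamoebae proves the geometric variant.

The realizability criterion uses the following notion. Let $K\subset\mathbb C$ be a cyclotomic field and let $\tau\in\mathbb C^r$. The local ring $\mathcal O$ of $K[y_1,\dots,y_r]$ at the ideal of polynomials vanishing at $\tau$ is called a *parameter ring*. Evaluation at $\tau$ gives a map $\mathcal O\to\mathbb C$.

* A sheaf is **parametrizable** if it is isomorphic to $\widetilde{\mathcal F}\otimes_{\mathcal O}\mathbb C$ for a constructible sheaf $\widetilde{\mathcal F}$ over some parameter ring.
* The complex $F$ is **parametrizable** if its coefficients $c_{ijm}$, $m\in E_{ij}$, lift to some parameter ring with $d^2=0$ still holding.

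**Theorem B.** *For any $F$ and any points $x_i$, consider the following conditions.*

1. *$C(F)$ has a subanalytic realization over $T(F)$.*
2. *The sheaf $C(F)$ is parametrizable.*
3. *The complex $F$ is parametrizable.*

*The implications $(1)\Rightarrow(2)$ and $(3)\Rightarrow(2)$ always hold. If $n\ge2k+5$, then $(2)\Rightarrow(1)$, and the branes $L_t$ can be chosen with quantizations mirror to $F$. If $T(F)$ is embedded, then $(2)\Rightarrow(3)$.*

Condition (3) holds for every complex with coefficients in a cyclotomic field. It also holds for every two-term complex and every Koszul complex: replace the coefficients of the defining polynomials by independent variables.

All these complexes are therefore realized by embedded Lagrangians when $n\geq 2k+5$, however $T(F)$ intersects itself. Dropping embeddedness matters already for $k=1$. For the differential $1+z_1^2$, the two edges of $T(F)$ meet at their midpoints for every choice of the $x_i$.

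**Theorem C.**

(a) *If $n\ge2k+7$, then for every $F$ the sheaf $C(F)\oplus C(F)[1]$ has a subanalytic realization over $T(F)$.*

(b) *For every $n\ge5$ there is a minimal free resolution $F$ of length two, with $T(F)$ embedded, such that $C(F)$ has no subanalytic realization.*

The dimension hypotheses can always be met by adding unused variables. This changes neither $T(F)\subset T^n\subset T^N$, nor $C(F)$, nor conditions (2) and (3). I do not claim that the bound $2k+5$ is sharp. Existence below it is not addressed here, and there the two-term theorem of [KW] is not superseded.

**Sources of ideas.** Theorem A uses the ghost lemma [Ch], which [HHL] applies to wrapped Fukaya categories. Lazarev and Sylvan [LS], following Abouzaid and Seidel, build Lagrangians from neighbourhoods of Moore spaces to represent integer complexes of a cotangent fibre. Sections 4 and 5 develop an equivariant, parametrized form of that idea. The obstruction is related to the algebraic-torus obstruction to Lagrangian fillings in [GR].

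## 2. Proof of Theorem A

By [KW, Lemmas 2.2 and 2.3], $W$ commutes with $\pi^*$ and preserves $\Gamma_c(\mathbb R^n;-)$. On local systems over $\mathbb R^n$ we have $\operatorname{Hom}(\omega,-)=\Gamma_c$. Hence
$$\mu(\mathcal F)\cong\Gamma_c(\mathbb R^n;\pi^*\mathcal F),\tag{2.1}$$
with $\mathbb Z^n$ acting by deck transformations.

Call a direct sum of shifts of $R$ *split free*. If $\pi$ has a section over a locally closed set $U$, then (2.1) gives $\mu(\mathcal F_U)\cong R\otimes_{\mathbb C}\Gamma_c(U;\mathcal F)$, which is split free.

**Lemma 2.1.** *If a module $M$ is an iterated extension of $q+1$ split free complexes, then $\operatorname{pd}M\le q$.*

*Proof.* Call a morphism a ghost if it vanishes on cohomology. A ghost out of a split free complex is zero. By induction on the number of extensions, any composite of $q+1$ ghosts out of $M$ is zero.

Choose exact sequences $0\to\Omega^{a+1}\to G_a\to\Omega^a\to0$ with $G_a$ free and $\Omega^0=M$. The connecting maps $\Omega^a[a]\to\Omega^{a+1}[a+1]$ are ghosts. Their composite for $0\le a\le q$ is the class of the last sequence in
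$$\operatorname{Ext}^{q+1}(M,\Omega^{q+1})=\operatorname{Ext}^1(\Omega^q,\Omega^{q+1}).$$
That sequence therefore splits, and $\Omega^q$ is projective. ∎

*Proof of (a).* Suppose $\dim Z\le q$. Cover $Z$ by finitely many small compact sets, no $q+2$ of which meet. Thicken them to small open sets $U_a\subset T^n$ with the same property. Choose a mirror $\mathcal F$ of $M$ supported in $\bigcup U_a$. The Čech resolution
$$\cdots\to\bigoplus_{a<b}\mathcal F_{U_a\cap U_b}\to\bigoplus_a\mathcal F_{U_a}$$
of $\mathcal F$ has at most $q+1$ terms, each with split free mirror. Apply Lemma 2.1.

*Proof of (b).* Suppose a constructible mirror has $q$-dimensional support. Filter it by the skeleta of an adapted triangulation. The $q+1$ graded pieces have split free mirrors of finite rank, so $\operatorname{cl}M\le q$.

Conversely, let $q=\operatorname{cl}M$. Forming mapping cones represents $M$ by a finite free complex whose basis is divided into layers $0,\dots,q$, with $d$ strictly lowering the layer. By induction on the layer, let $S_j$ be the cone from a point $x_j$ over the sets $S_i+m$ with $m\in E_{ij}$. Then $\dim S_j\le q$. Theorem 4.7 of [KW] applies to any compact contractible polyhedra satisfying these inclusions. It gives a mirror of $M$ supported in $\bigcup\pi(S_j)$. ∎

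## 3. Polyhedral presentations

A *presentation of length $k$* over a commutative ring $\Lambda$ consists of:

* a nonempty finite set $I$ with degrees in $[-k,0]$;
* nonempty compact polyhedra $S_i\subset\mathbb R^n$ with $\dim S_i\le-\deg i$, repetitions allowed;
* coefficients $c_{ijm}\in\Lambda$, zero unless $\deg i=\deg j+1$ and $S_i+m\subset S_j$, such that the matrix $(\sum_m c_{ijm}z^m)$ squares to zero.

The formula defining $C(F)$ turns a presentation into a complex $J$ of sheaves of $\Lambda$-modules. We use the same letter for both, and we put $T(J)=\bigcup\pi(S_i)$.

Call a finite family of nonempty compact polyhedra $S_a$ *exceptional* if the translates $S_a+m$ are all distinct and each $(S_a+m)\setminus S_b$ is empty or contractible. Taking $m$ large shows that each $S_a$ is contractible.

**Lemma 3.1.** *Let $J$ be a presentation over $\mathbb C$ whose polyhedra belong to an exceptional family. If the sheaf $J$ is parametrizable, then $J$ is isomorphic as a complex to $\widetilde J\otimes_{\mathcal O}\mathbb C$, where $\widetilde J$ is a presentation over a parameter ring with the same polyhedra and degrees.*

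*Proof.* Put $\mathcal P_a=\pi_*\mathbb Q_{S_a}$. By adjunction,
$$\operatorname{Ext}^*(\mathcal P_b,\mathcal P_a)=\bigoplus_m H^*\big(S_a+m,\ (S_a+m)\setminus S_b\big).$$
This is concentrated in degree zero, with basis the maps $\phi^m_{ab}$ for which $S_a+m\subset S_b$. Thus $\Pi=\operatorname{End}(\bigoplus\mathcal P_a)$ is a finite-dimensional directed $\mathbb Q$-algebra, whose radical is spanned by the $\phi^m_{ab}$ with $a\ne b$. (Compare the homotopy path algebras of [FH].)

Let $\Psi=\operatorname{RHom}(\bigoplus\mathcal P_a,-)$. Then $\Psi(J)$ is the complex of projective $\Pi\otimes\mathbb C$-modules having the same matrices as $J$. Split it as $J_{\min}\oplus J_0$. Here the differential of $J_{\min}$ lies in the radical, and $J_0$ is a sum of cones of identity maps.

Suppose $J\cong\widetilde{\mathcal F}\otimes_{\mathcal O}\mathbb C$. A triangulation adapted to $\widetilde{\mathcal F}$ and all the $\mathcal P_a$ computes $\Psi(\widetilde{\mathcal F})$ by a finite limit. Hence $\Psi(\widetilde{\mathcal F})$ has bounded, finitely generated cohomology, and $\Psi(\widetilde{\mathcal F})\otimes_{\mathcal O}\mathbb C\cong\Psi(J)$.

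The ring $\Pi\otimes\mathcal O$ is Noetherian. It is also semiperfect, since each of its standard idempotents has local corner ring $\mathcal O$. So $\Psi(\widetilde{\mathcal F})$ has a minimal resolution by finitely generated projectives.

The map $\mathcal O\to\mathbb C$ kills the maximal ideal, so this resolution stays minimal after specialization. Quasi-isomorphic minimal complexes are isomorphic. The resolution therefore has the same terms as $J_{\min}$ and specializes to it. Add the evident lift of $J_0$, and read the resulting matrices as a presentation $\widetilde J$. ∎

**Corollary 3.2.** *Suppose the sheaf $C(F)$ is parametrizable.*

(a) *There is a presentation $\widetilde J$ of length $k$ over a parameter ring with $\widetilde J\otimes\mathbb C\cong C(F)$ and $T(\widetilde J)=T(F)$.*

(b) *If $T(F)$ is embedded, then $F$ is parametrizable.*

*Proof.* (a) Choose a linear triangulation of $T^n$ whose lift contains every $S_i$ as a subcomplex. An ordinary sheaf $\mathcal G$ that is constant on open simplices has a functorial resolution with $l$-th term
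$$\bigoplus_{\sigma_0>\dots>\sigma_l}\mathcal G_{\sigma_0}\otimes\mathbb C_{\overline{\sigma_l}},$$
where $\mathcal G_{\sigma_0}$ is the stalk along $\sigma_0$. Indeed, the stalk of this complex along $\sigma$ is the standard complex computing the derived limit of $\mathcal G$ over the simplices $\ge\sigma$. That poset has initial object $\sigma$.

Apply this resolution termwise to $C(F)$. A summand coming from $S_i$ has total degree $\deg i+l$, and
$$0\le\dim\sigma_l\le\dim S_i-l\le-(\deg i+l).$$
So we obtain a presentation $J$ of length $k$ whose polyhedra are simplices, with $T(J)=T(F)$. One lift of each closed simplex forms an exceptional family, because a simplex minus a face is convex. Apply Lemma 3.1.

(b) If $(i,m)\succeq(j,0)$, then $S_i+m\subset S_j$. Otherwise, by embeddedness, $S_j$ meets the cone $S_i+m$ only in its base, so $(S_i+m)\setminus S_j$ is star-shaped. The $S_i$ are therefore exceptional, and the maps $\phi^m_{ij}$ between consecutive degrees are exactly those with $m\in E_{ij}$.

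There are no maps between distinct summands of equal degree. So the isomorphism of Lemma 3.1 is diagonal, and $c_{ijm}=u_i\,\tilde c_{ijm}(\tau)\,u_j^{-1}$ for some $u_i\in\mathbb C^\times$. Adjoin one new parameter for each $u_i$. ∎

## 4. A topological model

**Proposition 4.1.** *Let $\widetilde J$ be a presentation of length $k$ over a parameter ring, and put $J=\widetilde J\otimes\mathbb C$. There exist compact polyhedra $\emptyset\ne B\subset A$ with $\dim A\le k+2$, a PL map $g:A\to T^n$, and a rank-one local system $\mathcal E$ on $A$ such that*
$$g(A)=T(J),\qquad g_*(\mathcal E_{A\setminus B})[k+2]\cong J .$$

We use the following form of Quillen's theorem [Q].

> There is a functor $\Phi$ from chain complexes of $\mathbb Q$-vector spaces in degrees $\ge2$ to pointed, simply connected rational spaces, such that the reduced chains of $\Phi(V)$ are naturally quasi-isomorphic to $V$.

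It is obtained by applying Quillen's equivalence to the free differential graded Lie algebra on the desuspension of $V$.

*Proof.* **Step 1: pass to a group ring.** Multiply the differential by a common denominator that is nonzero at $\tau$. This does not change the isomorphism class of $J$. Translate the parameters by integers so that every $\tau_a$ is nonzero.

Write $K=\mathbb Q(\zeta_N)$ and $H=\mathbb Z/N\times\mathbb Z^r$. Let $\chi:H\to\mathbb C^\times$ send the generators to $\zeta_N,\tau_1,\dots,\tau_r$. The ring $K[y^{\pm1}]$ is a direct factor of $\mathbb Q[H]$. We may therefore regard the coefficients $\tilde c_{ijm}$ as elements of $\mathbb Q[H]$ that satisfy $d^2=0$ and map under $\chi$ to the coefficients of $J$.

For $p=(i,m)\in P:=I\times\mathbb Z^n$, put
$$S_p=S_i+m,\qquad |p|=k+2+\deg i\ \ge 2 .$$
Declare $p<p'$ if $|p|<|p'|$ and $S_{p'}\subset S_p$. Let $V$ be the free $\mathbb Q[H]$-complex with generators $v_p$ in homological degree $|p|$, and with
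$$\partial v_{(i,m)}=\sum_{j,m'}\tilde c_{ijm'}\,v_{(j,m-m')}.$$
The group $G=H\times\mathbb Z^n$ acts on $V$. Each downward closed set $D\subset P$ spans a subcomplex $V_D$. We use the subscripts $\le p$ and $<p$ for the corresponding downward closed sets.

For $x\in\mathbb R^n$, the set $D(x)=\{p:x\in S_p\}$ is finite and downward closed. By the definition of $J$,
$$J_{\pi(x)}=\operatorname{Hom}_{\mathbb Q[H]}(V_{D(x)},\mathbb C_\chi)[k+2].\tag{4.1}$$

**Step 2: realize $V$ by cells.** Let $Y_\emptyset$ be a contractible simplicial complex with a free $H$-action, and let $\mathbb Z^n$ act trivially on it. We attach cells $he_p$ of dimension $|p|$, for $h\in H$ and $p\in P$, freely permuted by $G$. The resulting complex $Y$ will have the following properties.

* (i) For each downward closed $D$, the union $Y_D$ of $Y_\emptyset$ and the cells indexed by $H\times D$ is a subcomplex.
* (ii) There are rational homology equivalences $f_D:Y_D\to\Phi(V_D)$, compatible with inclusions and with $G$.
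* (iii) For $p=(i,m)$, the induced map $H_{|p|}(Y_{\le p},Y_{<p})\to\mathbb Q[H]v_p$ sends $e_p$ to $N_iv_p$, for a positive integer $N_i$.

Start with the constant map $f_\emptyset$. Suppose the cells of dimension at most $l$ have been attached, with (i)–(iii) holding for them. Let $p=(i,0)$ have $|p|=l+1$.

The map $\Phi(V_{<p})\to\Phi(V_{\le p})$ of simply connected spaces has relative homology $\mathbb Q[H]v_p$, concentrated in degree $l+1$. By the relative Hurewicz theorem, $v_p$ is represented by a sphere $S^l\to\Phi(V_{<p})$ together with a null-homotopy in $\Phi(V_{\le p})$.

The space $Y_{<p}$ is simply connected, because all attached cells have dimension at least two. By Serre's theorem, $f_{<p}$ is an isomorphism on rational homotopy groups. After multiplying the relative class by some $N_i\ge1$, we may thus assume that its boundary sphere is $f_{<p}\circ\alpha$ for a map $\alpha:S^l\to Y_{<p}$.

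Attach $e_p$ along $\alpha$, and map it to $\Phi(V_{\le p})$ by the null-homotopy. Attach and map its $G$-translates equivariantly. This is possible because $G$ permutes the new cells freely and $\Phi$ is a functor. Doing this for every such $i$ gives (i) and (iii), and (ii) follows from the five lemma.

By (ii), (iii) and naturality of connecting maps, $e_{(i,m)}\mapsto N_iv_{(i,m)}$ identifies the rational cellular chain complex of $(Y,Y_\emptyset)$ with $V$.

To keep $Y$ simplicial, take each $\alpha$ simplicial on a subdivision of $S^l$ and attach a simplicial mapping cone, as in [Ha, proof of Theorem 2C.5]. This has dimension $l+1$ and is homotopy equivalent, relative to $Y_{<p}$, to the cell attachment. From now on $e_p$ denotes the finite union of open simplices so added.

**Step 3: form the polyhedron.** Put
$$\widehat A=\bigcup_{h,p}S_p\times\overline{he_p}\ \subset\ \mathbb R^n\times Y,\qquad \widehat B=\widehat A\cap(\mathbb R^n\times Y_\emptyset).$$
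Each compact piece $S_p\times\overline{he_p}$ meets only finitely many others, since $\mathbb Z^n$ acts properly on $\mathbb R^n$ and $H$ acts freely on the simplices of $Y$. The group $G$ acts freely, properly and cocompactly on $\widehat A$ by PL maps. So $A=\widehat A/G$ and $B=\widehat B/G$ are compact polyhedra, and
$$\dim A\le\max_p(\dim S_p+|p|)\le k+2 .$$
The set $B$ is nonempty because the lowest cells are attached to $Y_\emptyset$. Projection to $\mathbb R^n$ induces $g:A\to T^n$, with image $T(J)$. Let $\mathcal E$ be the sheaf of $\chi$-equivariant locally constant functions on $\widehat A$, where $\chi$ is extended trivially to $\mathbb Z^n$.

**Step 4: compute the pushforward.** We have $\overline{e_p}\subset Y_{\le p}$, and $S_p\subset S_{p'}$ for $p'\le p$. Therefore
$$\widehat A\setminus\widehat B=\bigsqcup_{h,p}S_p\times he_p .$$
Filter by $|p|$. The $l$-th graded piece of $g_*\mathcal E_{A\setminus B}$ is
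$$\bigoplus_{k+2+\deg i=l}\pi_*\mathbb C_{S_i}[-l].$$
A filtered object whose $l$-th graded piece is an ordinary sheaf in degree $l$ is isomorphic to the complex formed by these sheaves and the connecting maps [BBD, §3.1].

The connecting maps are maps of ordinary sheaves, so they are determined on stalks. By proper base change, at $\pi(x)$ they are the cellular coboundaries of $(Y_{D(x)},Y_\emptyset)/H$ with coefficients in $\chi$. By Step 2 and (4.1), they are the differentials of $J$ after rescaling the $i$-th summand by $N_i$. ∎

## 5. From polyhedra to Lagrangians

We use the quantization of [JT], as recalled in [KW, §2.4]. It is defined over any commutative ring.

After a perturbation near infinity, $L$ has a primitive $f$ that is proper and bounded above. It lifts to the Legendrian $L'\subset S^*(T^n\times\mathbb R_s)$ consisting of the covectors $\xi-ds$ at $(x,f(x,\xi))$. A brane is a microsheaf on $L'$. It is the microlocalization of a unique sheaf $\mathcal K$ that has singular support at infinity in $L'$ and vanishes for $s\gg0$. The quantization $Q(L)$ is the pushforward of $\mathcal K$ to $T^n$.

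The sheaf $Q(L)$ has singular support at infinity in $\partial_\infty L$, and it vanishes off the coamoeba. Over an open set where $L$ is the zero section, it is the brane itself, viewed as a local system. The quantization of an isotopy is the sheaf with singular support in the Legendrian movie whose slices are the $Q(L_t)$. Any one slice determines it [GKS, Proposition 3.12].

**Proposition 5.1.** *Let $\emptyset\ne B\subset A$ be compact polyhedra with $2\dim A<n$. Let $g:A\to T^n$ be PL, and let $\mathcal E$ be a rank-one local system on $A$. Then $\mathcal F=g_*\mathcal E_{A\setminus B}$ has a subanalytic realization over $g(A)$, with $\mu(Q(L_t))\cong\mu(\mathcal F)$.*

*Proof.* Throughout, $0<t<\epsilon$, and we shrink $\epsilon$ as needed. "Definable" means globally subanalytic.

**Step 1: general position.** Triangulate $A$ so that $g$ is affine on simplices and their images are small. Choose a simplexwise affine map $w:A\to\mathbb R^n$ whose vertex values are in general position, and put $g_t=g+tw$.

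Two simplices with disjoint images under $g$ have disjoint images under $g_t$ for small $t$. If their images under $g$ meet, lift both to one small ball in $\mathbb R^n$. Together they have at most $n+1$ vertices. The images of these vertices under $g_t$ are affinely independent for all but finitely many $t$, since the Gram determinant is a polynomial in $t$ with nonzero leading coefficient. Hence $g_t$ is an embedding for all small $t>0$.

Let $\mathcal B\subset\mathcal A\subset T^n\times(0,\epsilon)$ be the traces of $g_t(B)\subset g_t(A)$.

**Step 2: smooth neighbourhoods with short retractions.** Let $\delta(x,t)=\operatorname{dist}(x,g_t(A))$. By the approximation theorem of [VV], a continuous definable function on a smooth definable manifold has a smooth definable approximation within any positive continuous definable error. So there is a smooth definable function $\varphi$ on the complement of $\mathcal A$ with $|\varphi-\delta|<\delta/2$. Extend it continuously by zero. For small $s>0$, set
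$$\nu(t,s)=\min\{|\nabla\varphi_t(x)|:\varphi_t(x)=s\}.$$

For fixed $t$, the Łojasiewicz gradient inequality for subanalytic functions [Ku] bounds $\nu(t,s)$ below by a positive multiple of $s^{\gamma_t}$ for small $s$, with $\gamma_t<1$. In a definable family, only finitely many leading exponents occur as $s\to0$ [Mi, Proposition 5.2]. Hence there are a single $\gamma\in(0,1)$ and a positive definable function $s_0(t)$ such that $\nu(t,s)\ge s^\gamma$ for $0<s\le s_0(t)$. By polynomial boundedness, $t^a<s_0(t)$ for some integer $a\ge1$ and all small $t$.

Put $\mathcal N=\{\varphi\le t^a\}$. Its slices $N_t$ form a smooth family of compact domains with smooth boundary. A trajectory of $-\nabla\varphi_t/|\nabla\varphi_t|^2$ from level $s$ down to level zero has length at most $s^{1-\gamma}/(1-\gamma)$. This uniform bound shows that the flow extends to a continuous deformation retraction of $\mathcal N$ onto $\mathcal A$. The retraction preserves $t$, and the lengths of its tracks tend to zero uniformly as $t\to0$.

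Construct $\mathcal N'=\{\varphi'\le t^b\}$ for $\mathcal B$ in the same way, with $b>a$. Since $\varphi\le3\varphi'$, we have $\mathcal N'\subset\operatorname{int}\mathcal N$ for small $\epsilon$. Extend $\mathcal E$ over $\mathcal N$ by the retraction, and set
$$\mathcal Q=\mathcal E_{\mathcal N\setminus\mathcal N'}=\ker(\mathcal E_{\mathcal N}\to\mathcal E_{\mathcal N'}).$$

**Step 3: the Lagrangians.** Fix $t$ and let $U_t=N_t\setminus\operatorname{int}N'_t$. On a collar of $\partial U_t$, let $u\ge0$ be the inward coordinate and $\eta$ its dual coordinate. Over the collar, the zero section is the product of the zero section of $\partial U_t$ with a segment of the $u$-axis.

Replace this segment by a smooth embedded curve in $\{u\ge0\}$ that follows the $u$-axis, rounds the corner, and then follows a half of the $\eta$-axis to infinity. Use $\eta\ge0$ along $\partial N_t$ and $\eta\le0$ along $\partial N_t'$. Keep the zero section over the rest of $U_t$.

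The result is an embedded, eventually conical Lagrangian $L_t$ with coamoeba $U_t$. It is exact, because $\eta\,du$ has a primitive along each curve that vanishes on the $u$-axis part. Its boundary at infinity consists of the inward conormals of $N_t$ and $N_t'$.

By isotopy extension, the pairs $(N_t,N'_t)$ are carried to one another by an ambient isotopy. Its cotangent lift defines $L_t$ for all $t$. The Legendrian movie consists of the inward conormals of $\mathcal N$ and $\mathcal N'$, so it is subanalytic.

The Lagrangian $L_t$ deformation retracts onto its zero-section part, and branes form a locally constant sheaf of categories. Hence $\mathcal E$ defines a rank-one brane. Its quantization is $\mathcal E$ on $\operatorname{int}U_t$ and zero outside $U_t$. The conormal directions force it to be the $*$-extension along $\partial N_t$ and the $!$-extension along $\partial N'_t$. Thus $Q(L_t)=\mathcal E_{N_t\setminus N'_t}$. Since $\mathcal Q$ has singular support in the movie, it is the quantization of the family.

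**Step 4: the limits.** For $x\in T^n$, let $O_\rho=\operatorname{Ball}(x,\rho)\times(0,\rho)$. Then
$$H^*(\psi\mathcal E_{\mathcal N})_x=\varinjlim_\rho H^*(\mathcal N\cap O_\rho;\mathcal E),$$
and similarly for $\mathcal A$. Given $\rho$, the retraction tracks starting in $\mathcal N\cap O_{\rho'}$ stay in $O_\rho$ once $\rho'$ is small. So restriction induces an isomorphism $\psi\mathcal E_{\mathcal N}\to\psi\mathcal E_{\mathcal A}$. The same holds for $\mathcal N'$ and $\mathcal B$. Hence
$$\psi\mathcal Q\cong\psi\mathcal E_{\mathcal A\setminus\mathcal B}\cong g_*\mathcal E_{A\setminus B}.$$
The last isomorphism is proper base change for $A\times[0,\epsilon)\to T^n\times[0,\epsilon)$.

Every point of $U_t$ lies within $O(t)$ of $g(A)$. Conversely, $g(A)$ is nowhere dense. For small $t$, a fixed ball centred on $g(A)$ therefore contains points both inside and outside $N_t$, and so meets $\partial N_t\subset U_t$. By compactness, $U_t\to g(A)$ in the Hausdorff metric.

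Finally, the retractions lift to proper homotopies in $\mathbb R^n$. By (2.1), $\mu(Q(L_t))$ is then the compactly supported cochain complex, with coefficients in $\mathcal E$, of the $\mathbb Z^n$-cover of $A\setminus B$ induced by $g_t$. Since $g_t$ is homotopic to $g$, this is $\mu(\mathcal F)$. ∎

Combining Propositions 4.1 and 5.1, and shifting the brane by $k+2$, gives the following.

**Corollary 5.2.** *Let $\widetilde J$ be a presentation of length $k$ over a parameter ring, and let $n\ge2k+5$. Then $\widetilde J\otimes\mathbb C$ has a subanalytic realization over $T(\widetilde J)$, by branes whose quantizations have the same mirror as $\widetilde J\otimes\mathbb C$.*

## 6. The arithmetic obstruction

**Proposition 6.1.** *A sheaf with a subanalytic realization is parametrizable.*

*Proof.* **Step 1: lift the brane.** Along a smooth Legendrian, rank-one microsheaves exist locally over $\mathbb Z$. Tensoring with one of them identifies microsheaves over any ring locally with local systems [JT; Gu, Part 10].

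Take a finite good cover of $L'$. On each member choose a rank-one microsheaf over $\mathbb Z$ whose complexification is the given brane, and choose isomorphisms over $\mathbb Z$ on the overlaps. Their failure to satisfy the cocycle condition consists of signs. The given brane is thus described by finitely many constants $b_{\alpha\beta}\in\mathbb C^\times$ with
$$b_{\alpha\beta}b_{\beta\gamma}b_{\gamma\alpha}=\pm1,$$
where the signs are prescribed.

These constants and $-1$ generate a subgroup $\langle\zeta_N\rangle\times\mathbb Z^r$ of $\mathbb C^\times$. Let $\tau_1,\dots,\tau_r$ generate the free factor, and let $\mathcal O$ be the parameter ring for $\mathbb Q(\zeta_N)$ and $\tau$. Sending $\zeta_N\mapsto\zeta_N$ and $\tau_a\mapsto y_a$ lifts the subgroup to $\mathcal O^\times$ and fixes $-1$.

The lifted constants define a rank-one brane over $\mathcal O$ that specializes to the given one. Write $\mathcal K^{\mathcal O}$, $Q^{\mathcal O}(L_t)$ and $\mathcal Q^{\mathcal O}$ for the associated sheaves. By uniqueness, $\mathcal K^{\mathcal O}\otimes\mathbb C\cong\mathcal K$.

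**Step 2: quantization commutes with specialization.** Fix $t$ and $x$. Apply Sard's theorem to the distance from $x$, as a function on $\partial_\infty L_t$. It shows that for almost all small radii, the outward conormal of the open ball $O$ about $x$ misses $\partial_\infty L_t$.

Choose a smooth $h:O\to\mathbb R$ that equals $-\log\operatorname{dist}(\cdot,\partial O)$ near $\partial O$, with the graph of $dh$ transverse to the perturbed $L_t$. These two Lagrangians are disjoint at infinity, so they meet in finitely many points.

The function $h-s$ is proper and bounded below on the support of $\mathcal K^{\mathcal O}$ in $O\times\mathbb R$. Its differential meets the singular support only at those finitely many points. Microlocal Morse theory [KS, Corollary 5.4.19 and §7.5] now gives two descriptions of $\Gamma(O;Q^{\mathcal O}(L_t))$:

* it is a finite iterated extension of shifted microstalks, and so is perfect;
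* it is the complex of sections of $\mathcal K^{\mathcal O}$ over a compact sublevel set, and so commutes with $\otimes_{\mathcal O}\mathbb C$.

Passing to stalks gives $Q^{\mathcal O}(L_t)\otimes\mathbb C\cong Q(L_t)$. Since one slice determines the family, $\mathcal Q^{\mathcal O}\otimes\mathbb C\cong\mathcal Q$.

**Step 3: nearby cycles commute with specialization.** The closure of the cone over the movie is subanalytic and isotropic. By [KS, Corollary 8.3.22 and Proposition 8.4.1], there is a finite subanalytic triangulation of $T^n\times[0,\epsilon/2]$, with $T^n\times\{0\}$ a subcomplex, such that $\mathcal Q^{\mathcal O}$ is constant on each open simplex in $t>0$.

Its stalks are computed on small balls in the slices, so they are perfect by Step 2. Each stalk of $\psi\mathcal Q^{\mathcal O}$ is a limit of such stalks over a finite poset of simplices. Hence $\psi\mathcal Q^{\mathcal O}$ is constructible, and $\psi\mathcal Q^{\mathcal O}\otimes\mathbb C\cong\psi\mathcal Q$. ∎

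## 7. Proofs of Theorems B and C

### Theorem B

Proposition 6.1 gives $(1)\Rightarrow(2)$. For $(3)\Rightarrow(2)$, form $C(F)$ with the lifted coefficients. Corollaries 3.2(a) and 5.2 give $(2)\Rightarrow(1)$ when $n\ge2k+5$, and the assertion about mirrors follows from $\mu(C(F))\cong F$. Corollary 3.2(b) gives $(2)\Rightarrow(3)$ in the embedded case. ∎

### Theorem C(a)

The coefficients of $F$ generate a field $\mathbb Q(\tau_1,\dots,\tau_r)(\alpha)$. Here the $\tau_a$ are algebraically independent, and $\alpha$ has some finite degree $e$ over $\mathbb Q(\tau)\cong\mathbb Q(y)$. Let $\rho$ be the regular representation of this field by $e\times e$ matrices over $\mathbb Q(y)$.

Replace each $S_i$ by $e$ copies of itself and each coefficient $c$ by $\rho(c)$. This gives a presentation $J'$ over $\mathbb Q(y)$. With a new variable $y_0$, let
$$\widetilde J=\operatorname{Cone}\big(y_0-\rho(\alpha):J'\to J'\big).$$
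This is a presentation of length $k+1$ over the parameter ring of the point $(\alpha,\tau)$, and $T(\widetilde J)=T(F)$.

After specializing to $\mathbb C$, the representation $\rho$ diagonalizes. The complex $J'$ becomes $\bigoplus_\sigma C(F^\sigma)$, where $\sigma$ runs over the embeddings of the field into $\mathbb C$ that fix $\tau$. On the summand indexed by $\sigma$, the map $y_0-\rho(\alpha)$ becomes the scalar $\alpha-\sigma(\alpha)$. This scalar vanishes exactly when $\sigma$ is the identity. So $\widetilde J\otimes\mathbb C\cong C(F)\oplus C(F)[1]$, and Corollary 5.2 applies. ∎

### Theorem C(b)

We encode a cubic equation in a point configuration, in the manner of von Staudt. Let $\theta^3=\theta+1$, and consider the linear forms
$$\begin{gathered}
\ell_1=z_1,\quad \ell_2=z_3,\quad \ell_3=z_1+z_2+z_3,\quad \ell_4=z_1+z_2,\quad \ell_5=z_2+z_3,\\
\ell_6=z_2-\theta z_1,\quad \ell_7=z_3+\theta z_1,\quad \ell_8=z_3-\theta z_2,\\
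\ell_9=z_3-\theta^2z_1,\quad \ell_{10}=z_3+\theta^2z_2 .
\end{gathered}$$
They satisfy seven relations:
$$\begin{gathered}
\ell_4=\ell_3-\ell_2,\quad \ell_5=\ell_3-\ell_1,\quad \ell_7=\ell_5-\ell_6,\quad \ell_8=\ell_7-\theta\ell_4,\\
\ell_9=\ell_8+\theta\ell_6,\quad \ell_{10}=\ell_9+\theta^2\ell_4,\quad \ell_3=\ell_{10}+(1-\theta^2)\ell_6 .
\end{gathered}$$
Write these as $r_1(\ell)=\dots=r_7(\ell)=0$, where each $r_s$ is linear with constant coefficients.

**The resolution.** Put $a=z_4-1$ and $b=z_5-1$. Define $F=(R\to R^{12}\to R^{18})$ by
$$1\mapsto(a,a\ell_1,\dots,a\ell_{10},b),$$
$$(u_0,\dots,u_{11})\mapsto\Big(bu_0-au_{11},\ \big(b(u_j-\ell_ju_0)\big)_{j=1}^{10},\ \big(b\,r_s(u_1,\dots,u_{10})\big)_{s=1}^7\Big).$$
The composite is zero, and the first map is injective. An element of the kernel of the second map satisfies $u_j=\ell_ju_0$ for $1\le j\le10$, and $bu_0=au_{11}$. So $a$ divides $u_0$, and the element lies in the image of the first map.

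Thus $F$ resolves its cokernel. All its entries lie in the prime ideal $(a,b)$. Localizing there shows that both its length and its ranks are minimal.

**$F$ is not parametrizable.** Suppose its coefficients lift to a parameter ring with fraction field $K(y)$. Every lifted coefficient is nonzero. Let $\tilde\ell_j$ be the part of the lift of $a\ell_j$ that does not involve $z_4$. It is a linear form with the same monomials as $\ell_j$.

Set $z_4=z_5=0$ in the last seven components of $d^2=0$. This shows that each of the seven triples above satisfies a linear relation over $K(y)$ with nonzero coefficients.

Rescale $z_1,z_2,z_3$ so that $\tilde\ell_3=z_1+z_2+z_3$, and define $\tilde\theta\in K(y)$ by $\tilde\ell_6\propto z_2-\tilde\theta z_1$. The first six relations successively force $\tilde\ell_4,\tilde\ell_5,\tilde\ell_7,\dots,\tilde\ell_{10}$ to be proportional to the displayed forms, with $\tilde\theta$ in place of $\theta$. Indeed, each is the unique combination of two earlier forms, up to scale, that omits a specified variable.

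Now $\tilde\ell_6$ and $\tilde\ell_{10}$ vanish at $(1,\tilde\theta,-\tilde\theta^3)$. By the last relation so does $\tilde\ell_3$, which gives $\tilde\theta^3=\tilde\theta+1$. Since $K$ is algebraically closed in $K(y)$, we get $\tilde\theta\in K$. But $X^3-X-1$ is irreducible with discriminant $-23$, so it has no root in an abelian extension of $\mathbb Q$. This is a contradiction.

**$T(F)$ is embedded for generic $x_i$.** Suppose two points of the order complex have the same image. Regard their barycentric weights as functions $\lambda,\lambda'$ on $I$.

If $\lambda\ne\lambda'$, equality of the images imposes $n$ independent conditions on the $x_i$. For each of the countably many pairs of simplices, $(\lambda,\lambda')$ varies in dimension at most $4<n$. So this case occurs only for a measure-zero set of choices of the $x_i$.

If $\lambda=\lambda'$, the points lie in the interiors of simplices with vertices $(i_s,m_s)$ and $(i_s,m'_s)$, for $0\le s\le l\le2$. Put $\varepsilon_s=m_s-m_{s-1}$ and $\varepsilon'_s=m'_s-m'_{s-1}$. Equality of the images says
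$$m'_0-m_0=\sum_{s=1}^l(\lambda_{i_s}+\dots+\lambda_{i_l})(\varepsilon_s-\varepsilon'_s).$$
Every entry of the differential has exponents in $\{0,1\}^n$, and composable entries involve disjoint sets of variables. So the vectors $\varepsilon_s-\varepsilon'_s$ have entries in $\{-1,0,1\}$ and have disjoint supports. Their coefficients lie strictly between $0$ and $1$, while the left side is integral. Hence all these vectors vanish, $m_0=m_0'$, and the two points coincide.

By the implications $(1)\Rightarrow(2)\Rightarrow(3)$, the sheaf $C(F)$ has no subanalytic realization over $T(F)$. Proposition 6.1 does not use the limit of the coamoebae, so it has none over any other set. ∎
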